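# A direct proof of the drift theorems for random walks on abelian covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard computed the drift of a Zariski-dense random walk on a $\mathbb Z^d$-cover of a finite-volume homogeneous space. His theorem for every starting point rests on the Benoist–Quint theorems, and through them on Ratner's theorem. His theorem for surfaces with unfolded cusps rests on the Enriquez–Le Jan winding theorem. We prove his drift theorems in full generality without quoting any of these results.

## 1. Introduction

### The theorems

Let $G$ be a connected simple real Lie group with finite centre, $\Lambda$ a torsion-free lattice, and $\chi:\Lambda\to\mathbb Z^d$ a surjective homomorphism, $d\ge1$. By property (T), the Lie algebra $\mathfrak g$ is $\mathfrak{so}(1,m)$ or $\mathfrak{su}(1,m)$ with $m\ge2$. Let $K$ be a maximal compact subgroup, and put
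$$X=G/\Lambda,\qquad \mathbb H=K\backslash G,\qquad M=\mathbb H/\Lambda .$$
A cusp of $M$ is *unfolded* if $\chi$ is nonzero on its fundamental group.

As in [B], position in the cover $\mathbb H/\ker\chi$ is measured by a measurable map $I:\mathbb H\to\mathbb R^d$ with $I(p\gamma)=I(p)+\chi(\gamma)$. It is assumed bounded on a good fundamental domain of the cover. Such a domain consists of a compact set together with rays going from that set straight up the cusps. The *drift cocycle* is
$$\sigma(g,h\Lambda)=I(Kgh)-I(Kh).$$

Let $\mu$ be a compactly supported probability measure on $G$ whose support generates a Zariski-dense semigroup $\Gamma$. Let $b=(b_n)_{n\ge0}$ have law $\beta=\mu^{\mathbb N}$, and put $g_n=b_{n-1}\cdots b_0$. Inversion in $G$ converts these conventions into the right actions of [B].

**Theorem A** ([B, Theorem 2.1]). *Suppose no cusp is unfolded, and let $x\in X$.*

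1. *If $\Gamma x$ is infinite, then $\sigma(g_n,x)/n\to0$ almost surely.*
2. *If $\Gamma x$ is finite, with uniform probability measure $\nu_0$, then $\sigma(g_n,x)/n\to\int\sigma\,d\mu\,d\nu_0$ almost surely.*

If $M$ is a surface, let $v_j\in\mathbb Z^d$ be the value of $\chi$ on a loop around the $j$-th cusp, and let $E_C$ be the real span of the $v_j$. Otherwise put $E_C=\{0\}$.

**Theorem B** ([B, Theorems 3.1 and 3.5]). *For Haar-almost every $x$ and almost every $b$, the sequence $\sigma(g_n,x)/n$ tends to $0$ modulo $E_C$, and its set of accumulation points is exactly $E_C$.*

These are all the drift theorems of [B]. The separate recurrence criterion of that paper is not treated here.

### Previous proofs

Bénard deduces Theorem A from the equidistribution theorem of Benoist and Quint [BQ1, BQ3]. That theorem uses non-escape of mass, the exponential drift argument, and Ratner's measure classification. Eskin and Lindenstrauss [EsL] gave another drift argument, which also ends with Ratner's theorem. Bénard and He [BH1, BH2] proved equidistribution without Ratner's theorem, using discretised projection and multislicing theorems and a spectral gap. I know of no earlier proof of Theorem A that avoids this rigidity theory.

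Bénard deduces the surface case of Theorem B from the Cauchy law for geodesic windings. Guivarc'h and Le Jan [GLJ] proved this law for modular surfaces by coding. Enriquez and Le Jan [ELJ] proved it in general by comparison with diffusions.

### What is new

The statements are Bénard's. His deductions are short once the theorems above are granted, and it is the complete proof that we simplify.

- **A Liouville argument replaces Ratner's theorem.** Invariance under the centre of a horospherical group already forces zero drift (Lemma 6). No measure is classified.
- **One compactness argument gives this invariance.** Elementary counting produces pairs of points with *nilpotent* displacement (Lemma 5). Nilpotency lets a single drift step reach the whole centre. We need no Oseledets splitting, entropy formula, suspension flow or local limit theorem.
- **Non-escape of mass is unnecessary,** because the function being averaged can be taken compactly supported.
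- **The Cauchy law follows from a first-order differential equation** for circle averages (Proposition 8).

The idea of exponential drift is due to [BQ1]. Starting from a stable pair and comparing two futures comes from [EM, EsL]. The recurrence argument for stabilisers goes back to [KS]. Lemma 7 uses a logarithmic Margulis function, in the spirit of [BQ3, BS].

### Quoted tools

Besides textbook probability, ergodic theory and geometry, we use the following. Write $gv=\mathrm{Ad}(g)v$ for $v\in\mathfrak g$.

- **(F)** Furstenberg's theorem [BQ, Chapter 4]. There is $\lambda>0$ such that $\frac1n\log|g_nv|\to\lambda$ almost surely for each $v\ne0$. The expectations converge uniformly over unit vectors $v$.
- **(H)** On a complete Riemannian manifold, $L^2$ harmonic forms are closed. On a Kähler manifold, the Laplacian preserves types [Gr, §1].
- **(M)** The map $(b,x)\mapsto((b_{n+1})_n,b_0x)$ is ergodic for $\beta\otimes\mathrm{Haar}$. This is Moore's theorem [Z, §2.2] together with the random ergodic theorem.
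- The general construction of leafwise measures, recalled in §3.2.

## 2. Preliminaries

### A smooth index

Adding a bounded $\Lambda$-invariant function to $I$ changes neither theorem. Equivariant maps can be glued by a partition of unity on $M$. So there is a smooth equivariant map that is constant along vertical rays far out in each cusp. We can also require that, far out:

- it is locally constant above each cusp that is not unfolded;
- on a surface, it equals $v_j\operatorname{Re}z+\mathrm{const}$ above the $j$-th cusp $\{\operatorname{Im}z>y_0\}/(z\sim z+1)$.

This map is bounded on the good fundamental domain, so it differs from $I$ by a bounded invariant function. From now on $I$ denotes this smooth map.

### Random products

Fix a $K$-invariant Euclidean norm on $\mathfrak g$. Let $\mathrm{dist}$ denote the associated right-invariant metric on $G$, and also the quotient metric on $X$. Let $C\ge2$ bound $\|\mathrm{Ad}\,g^{\pm1}\|$ for $g\in\operatorname{supp}\mu$. These elements $g^{\pm1}$ act $C$-Lipschitz on $G$ and on $X$.

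After scaling the norm, we may assume that $\log$ is defined on the ball $\mathrm{dist}(h,e)\le C$ and satisfies
$$\mathrm{dist}(h,e)\le|\log h|\le2\,\mathrm{dist}(h,e).$$
We may also assume that it commutes with conjugation by these $g^{\pm1}$ as long as one stays in the ball.

By (F), there is $n_0$ such that
$$\mathbb E\log\bigl(|g_{n_0}v|/|v|\bigr)\ge2\qquad(v\neq0).\tag{1}$$
Azuma's inequality, applied to blocks of length $n_0$, gives $c>0$ such that
$$\beta\{|g_nv|\le2|v|\}=O(e^{-4cn})\quad\text{uniformly in }v\ne0.\tag{2}$$

Let $G=KAN$ be an Iwasawa decomposition. Let $\mathfrak z$ be the centre of $\operatorname{Lie}N$, and $Z=\exp\mathfrak z$. Thus $Z=N$ in the real case, and $\dim Z=1$ in the complex case. Parametrise $A$ so that $a_t$ acts on $\mathfrak z$ by $e^t$. As $t\to+\infty$, the operator $e^{-t}\mathrm{Ad}\,a_t$ converges to a projection $\pi$ onto $\mathfrak z$.

Define an action $*$ of $G$ on $K$, and a cocycle $\theta$, by $gk\in(g*k)\,a_{\theta(g,k)}N$. Since $N$ fixes $\mathfrak z$ pointwise,
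$$gk\zeta=e^{\theta(g,k)}(g*k)\zeta\qquad(\zeta\in\mathfrak z).\tag{3}$$

The first lemma is classical.

**Lemma 1.** *Fix $k\in K$. For almost every $b$ there is $w_b\in N$ such that*
$$e^{-\theta(g_n,k)}\mathrm{Ad}(g_nk)=\mathrm{Ad}(g_n*k)\,\pi\,\mathrm{Ad}(w_b)+o(1).$$
*A nonzero polynomial on $N$ vanishes at $w_b$ with probability zero.*

*Proof.* Write $g_nk=k_na_{\theta_n}w_n$ in $KAN$. By (3) and (F), $\theta_n/n\to\lambda$. Decomposing $b_nk_n$ shows that $w_{n+1}w_n^{-1}=a_{-\theta_n}w'a_{\theta_n}$, with $w'$ in a fixed compact subset of $N$. This tends to $e$ exponentially fast. Hence $w_n$ converges to some $w_b$, and the formula follows.

Let $\xi_+=\lim_{t\to\infty}Ka_t\in\partial\mathbb H$. The map $w\mapsto\xi_+wk^{-1}$ identifies $N$ with a Zariski-open subset of the sphere $\partial\mathbb H$. It sends $w_b$ to $\lim Kg_n$, whose law is stationary.

Among the irreducible subvarieties of positive mass for this law, consider those of least dimension. Distinct ones meet in null sets, so their maximal mass is attained, by finitely many of them. By stationarity, $\mu$-almost every element permutes these finitely many subvarieties. By Zariski density their union is $G$-invariant, so it is the whole sphere. Thus proper subvarieties are null. ∎

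**Lemma 2.** *If $u\in\mathfrak g\setminus\mathfrak z$ is ad-nilpotent, then the vectors $\pi(wu)$, $w\in N$, span $\mathfrak z$.*

*Proof.* Suppose first that $\dim\mathfrak z=1$. The parabolic subgroup $P^-$ opposite to $N$ preserves $\ker\pi$, and $P^-N$ is dense in $G$. So $\pi(Nu)=0$ would give $Gu\subset\ker\pi$, contradicting the simplicity of $\mathfrak g$.

In the real case, identify $\mathfrak g$ with the algebra of Möbius vector fields on $\mathbb R^{m-1}$:
$$u(y)=u_0+Uy+2\langle y,q\rangle y-|y|^2q,$$
where $U$ is a scalar plus a skew-symmetric matrix. Then $\mathfrak z$ consists of the constant fields, $N$ acts by translations, and $\pi$ is evaluation at $0$. So $\pi(Nu)$ is the set of values of $u$.

If $q=0$, then $\operatorname{ad}u$ acts on $\mathfrak z$ by the semisimple matrix $\pm U$. Nilpotency then gives $U=0$ and $u\in\mathfrak z$, which is excluded. Hence $q\neq0$.

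The span of the values of $u$ contains the values of its quadratic part. For $|y|=1$, these are the negatives of the reflections of $q$ in the hyperplanes $y^\perp$. They span $\mathbb R^{m-1}$. ∎

## 3. Unipotent invariance

Fix a non-atomic $\mu$-stationary probability measure $\nu$ on $X$.

Let $\Omega=(\operatorname{supp}\mu)^{\mathbb Z}$, with measure $\mathbb P=\mu^{\mathbb Z}$ and shift $S$. We call $(\omega_n)_{n\ge0}$ the *future*. Put
$$g_n=\omega_{n-1}\cdots\omega_0,\qquad g_{-n}=(\omega_{-1}\cdots\omega_{-n})^{-1}.$$
By martingale convergence, Furstenberg's limit probability measures $\nu_\omega=\lim g_{-n}^{-1}\nu$ exist almost surely. They do not depend on the future, their average is $\nu$, and $\nu_{S\omega}=\omega_0\nu_\omega$.

Choose any stationary probability measure $\eta$ on $K$ and define $\eta_\omega$ in the same way. On $Y=\Omega\times K\times X$ put
$$T(\omega,k,x)=(S\omega,\ \omega_0*k,\ \omega_0x),\qquad \rho=\int\delta_\omega\otimes\eta_\omega\otimes\nu_\omega\,d\mathbb P(\omega).$$
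The homeomorphism $T$ preserves $\rho$. Under $\rho$, the future has law $\beta$ and is independent of all the other coordinates. For $y=(\omega,k,x)$ and $h\in G$, write $hy=(\omega,k,hx)$.

**Proposition 3.** *For $\rho$-almost every $(\omega,k,x)$, the measure $\nu_\omega$ is $kZk^{-1}$-invariant.*

### 3.1. Pairs with nilpotent displacement

Given $\omega$, define right-invariant metrics on $G$ and their unit balls by
$$\mathrm{dist}_n(h,h')=\max_{0\le j\le n}\mathrm{dist}(g_{-j}h,g_{-j}h'),\qquad W_n=\{h:\mathrm{dist}_n(h,e)<1\}.$$

**Lemma 4.** $\rho\{\nu_\omega(W_nx)\le e^{-cn}\}\to1$ *as $n\to\infty$.*

*Proof.* Let $\iota(x)$ be the minimum of $1$ and the distance from $e$ to $\operatorname{Stab}(x)\setminus\{e\}$. By volume packing, for any $x,x'$ there are $O(\iota(x)^{-\dim G})$ elements $h$ with $hx=x'$ and $\mathrm{dist}(h,e)\le C$.

The sequence $\log\iota(g_{-j}x)$ has bounded increments. It is therefore $o(j)$ almost surely, by Birkhoff's theorem and Poincaré recurrence. So the events
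$$A_n=\{\iota(g_{-j}x)^{-\dim G}\le e^{2cj}\ \text{ for all }j\ge n\}$$
have probability tending to $1$.

Fix $J>n$. Choose $x''$ with law $\nu$, independently of $(\omega,k,x)$, and put $x'=g_{-J}^{-1}x''$. For $j\le J$, the pair $(g_{-j}x,g_{-j}x')$ is independent of $\omega_{-j},\dots,\omega_{-1}$. Suppose that $A_n$ holds and that $x'=hx$ with $h\in W_n$. The element $h_j=g_{-j}hg_{-j}^{-1}$ sends $g_{-j}x$ to $g_{-j}x'$. There are two cases.

*Case 1: $h_j$ first leaves the unit ball at some $j\in(n,J]$.* Then $v=\log h_j$ is one of $O(e^{2cj})$ vectors determined by $(g_{-j}x,g_{-j}x')$. It satisfies $|g_{-j}^{-1}v|\le2\le2|v|$. By (2), this case has probability $O(\sum_{j>n}e^{-2cj})=O(e^{-2cn})$.

*Case 2: $h_j$ stays in the unit ball for all $j\le J$.* The pair $(g_{-J}x,x'')$ has law $\nu\otimes\nu$, whatever $J$ is. Since $\nu$ has no atoms, $v=\log h_J$ is almost surely one of finitely many *nonzero* vectors determined by this pair. It satisfies $|g_{-J}^{-1}v|\le2$. By (F) and dominated convergence, the probability of this case tends to $0$ as $J\to\infty$.

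Given $(\omega,k,x)$, the law of $x'$ converges to $\nu_\omega$, and $W_nx$ is open. Fatou's lemma gives
$$\int_{A_n}\nu_\omega(W_nx)\,d\rho=O(e^{-2cn}).$$
Markov's inequality finishes the proof. ∎

**Lemma 5.** *There is $\varepsilon>0$ with the following property. Let $\rho'\ll\rho$ be a $T$-invariant probability measure, let $Q\subset Y$ be compact with $\rho'(Q)>1-\varepsilon$, and let $0<r<1$. Then $Q$ contains points $y=(\omega,k,x)$ and $\exp(v)y$ such that $v$ is ad-nilpotent and*
$$|v|\ge r,\qquad |g_n(\omega)v|\le2Cr\quad\text{for all }n\ge0.$$

*Proof.* Choose $q$, independent of $r$, such that every subset of $G$ of diameter at most $Cr$ is a union of $q$ sets of diameter at most $r$. Choose $\varepsilon$ so small that $\sum_{j\le2\varepsilon n}\binom njq^j\le e^{cn/2}$ for all large $n$.

*Claim.* For every $\delta\in(0,r)$ there are $(\omega,k)$, elements $h,h'\in G$ and $j\ge1$ such that
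$$\mathrm{dist}(h,h')\le\delta,\qquad \mathrm{dist}_{j-1}(h,h')\le r<\mathrm{dist}_j(h,h'),$$
and both $T^{-j}(\omega,k,h\Lambda)$ and $T^{-j}(\omega,k,h'\Lambda)$ lie in $Q$.

Suppose this fails for some $\delta$. Call $j$ a *bad time* for $y$ if $T^{-j}y\notin Q$. Fix $(\omega,k)$, a subset of $G$ of diameter at most $\delta$, and a set $J\subset\{1,\dots,n\}$. Consider the elements $h$ of this subset for which the bad times of $(\omega,k,h\Lambda)$ in $[1,n]$ are exactly $J$.

These elements can be divided into at most $q^{|J|}$ pieces of $\mathrm{dist}_n$-diameter at most $r$. Indeed, on passing from $\mathrm{dist}_{j-1}$ to $\mathrm{dist}_j$, split each piece into $q$ pieces if $j\in J$. If $j\notin J$, no splitting is needed, because the claim fails.

Fix a compact set $X_1\subset X$ with $\rho'\{x\in X_1\}>0.9$. Let $Y_n$ be the set of points that satisfy $x\in X_1$ and $\nu_\omega(W_nx)\le e^{-cn}$, and have at most $2\varepsilon n$ bad times in $[1,n]$. By Markov's inequality and Lemma 4, $\rho'(Y_n)\ge1/4$ for large $n$.

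On the other hand, the counting above covers the fibre of $Y_n$ over each $(\omega,k)$ by $O_\delta(e^{cn/2})$ sets $W_nx$ centred in that fibre. Hence $\rho(Y_n)=O_\delta(e^{-cn/2})$. This contradicts $\rho'\ll\rho$ and proves the claim.

With the data of the claim, put
$$y_\delta=T^{-j}(\omega,k,h\Lambda),\qquad v_\delta=\log(g_{-j}h'h^{-1}g_{-j}^{-1}).$$
Then $y_\delta$ and $\exp(v_\delta)y_\delta$ lie in $Q$, and $|v_\delta|\ge r$. Along the future of $y_\delta$, the images of $v_\delta$ at times $0,\dots,j$ have norm at most $2Cr$. The last one has norm at most $2\delta$, so the eigenvalues of $\operatorname{ad}v_\delta$ are $O(\delta)$. Finally $C^j\delta>r$, so $j\to\infty$ as $\delta\to0$. Any limit point of $(y_\delta,v_\delta)$ as $\delta\to0$ is as required. ∎

### 3.2. Leafwise measures

The vector group $\mathfrak z$ acts on $Y$ by $\zeta\cdot y=\exp(k\zeta)y$, with discrete stabilisers. Put $\theta_n(y)=\theta(g_n,k)$. By (3) and (F),
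$$T(\zeta\cdot y)=(e^{\theta_1(y)}\zeta)\cdot Ty,\qquad|\theta_{n+1}-\theta_n|\le\log C,\qquad\theta_n/n\to\lambda\ \text{ a.e.}$$
Poincaré recurrence therefore gives the following principle.

$(\dagger)$ *If $\ell:Y\to(0,\infty]$ is measurable and $\ell\circ T=e^{\theta_1}\ell$ almost everywhere, then $\ell=\infty$ almost everywhere.*

Applied to the length of the shortest nonzero vector fixing $y$, this shows that the action is free almost everywhere.

Let $\mathcal M$ be the space of nonzero Radon measures on $\mathfrak z$ modulo positive scalars, with the quotient of the vague topology. It is Hausdorff and second countable. Translations act continuously on it, and so do the dilations $D_t$ by the factor $e^t$.

The *leafwise measures* of $\rho$ form a Borel map $F:Y\to\mathcal M$ with the following standard properties ([EiL, §6], [L, §§3–4]).

- **(a)** There is a conull set such that $F(y)$ is the translate of $F(\zeta\cdot y)$ by $\zeta$ whenever both points lie in that set.
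- **(b)** $F$ is characterised almost everywhere by describing the conditional measures of $\rho$ on bounded pieces of orbits. Consequently $F(Ty)=D_{\theta_1(y)}F(y)$ almost everywhere, and we may choose $F$ not to depend on the future.
- **(c)** If $F(y)$ is Lebesgue measure almost everywhere, then $\rho$ is $\mathfrak z$-invariant.

Let $V(y)$ be the closed group of translations fixing the class $F(y)$. Apply $(\dagger)$ to the distance from $0$ to the non-identity components of $V(y)$. It shows that $V(y)$ is almost surely a linear subspace.

Translation by $\zeta\in V(y)$ multiplies a representative of $F(y)$ by $e^{\alpha_y(\zeta)}$, for a linear form $\alpha_y$. Applying $(\dagger)$ to $1/\|\alpha_y\|$ gives $\alpha_y=0$.

By (c), Proposition 3 therefore follows once we show that $V(y)=\mathfrak z$ almost everywhere.

### 3.3. Proof of Proposition 3

We run a pair from Lemma 5 along two futures. Along its own future the points stay close, so their magnified leafwise measures agree in the limit. Along a fresh future they separate in a direction of $\mathfrak z$, and this direction must preserve the common limit.

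Suppose $Y'=\{V\ne\mathfrak z\}$ has positive measure, and put $\rho'=\rho(\,\cdot\mid Y')$. By (b), $\rho'$ is $T$-invariant, and the future is still independent of the other coordinates, with law $\beta$. Fix a $T$-invariant conull set $Y_0$ on which (a) and (b) hold, $\theta_n/n\to\lambda$, and $V$ is a subspace.

**Step 1: choosing the pairs.** For integers $L\ge1$ put
$$\tau_L(y)=\min\{n:\theta_n(y)\ge L\},\qquad R_Ly=T^{\tau_L(y)}y,\qquad s_L(y)=\theta_{\tau_L}(y)-L\in[0,\log C].$$
On $Y_0$ we have
$$F(R_Ly)=D_{L+s_L(y)}F(y).\tag{4}$$
Also $\tau_L\sim L/\lambda$, and $L\mapsto\tau_L$ is at most $(1+\log C)$-to-one. Put $C_1=(1+\log C)/\lambda$. For any Borel set $E$, the upper density of $\{L:R_Ly\in E\}$ is then at most $C_1$ times the Birkhoff average of $1_E$ at $y$. Integrating and using Fatou's lemma gives
$$\liminf_L\rho'(R_L^{-1}E)\le C_1\rho'(E).$$

By Lusin's theorem, choose a compact set $\mathcal C\subset Y_0\cap Y'$ on which $F$ is continuous, with $\rho'(Y\setminus\mathcal C)<\varepsilon/(6+6C_1)$. For infinitely many $L$ we then have $\rho'\{R_Ly\notin\mathcal C\}<\varepsilon/6$.

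Write $y^b$ for the point $y$ with its future replaced by $b$. For these $L$, Fubini's theorem and Markov's inequality show that the conditions
$$y\in\mathcal C,\qquad R_Ly\in\mathcal C,\qquad\beta\{b:R_L(y^b)\in\mathcal C\}\ge3/4\tag{5}$$
hold on a set of $\rho'$-measure greater than $1-\varepsilon$.

Apply Lemma 5 to a large compact subset of this set, with $r=e^{-L}$. We obtain points $y_L=(\omega^{(L)},k_L,x_L)$ and $y'_L=\exp(v_L)y_L$, both satisfying (5). Pass to a subsequence along which
$$y_L\to y_*=(\omega^*,k_*,x_*)\in\mathcal C,\qquad u_L:=e^Lk_L^{-1}v_L\to u.$$
The vector $u$ is nonzero and ad-nilpotent, and $|g_n(\omega^*)k_*u|\le2C$ for all $n\ge0$. Since $\theta_n(y_*)\to\infty$, equation (3) shows that $u\notin\mathfrak z$.

**Step 2: the original future.** The points $y_L$ and $y_L'$ have the same $\tau_L$ and $s_L$. The displacement between $R_Ly_L$ and $R_Ly'_L$ has norm at most $2Ce^{-L}$. Along a further subsequence, both therefore converge to one point $p\in\mathcal C$, and $s_L(y_L)\to s$. By (4) and continuity of $F$ on $\mathcal C$,
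$$D_LF(y_L)\to F_*\quad\text{and}\quad D_LF(y'_L)\to F_*,\qquad\text{where }F_*=D_{-s}F(p).\tag{6}$$
The translations fixing $F_*$ form the proper subspace $V_*=V(p)$ of $\mathfrak z$.

**Step 3: a fresh future.** By (5) and Fatou's lemma, there is a set of $b$ of measure at least $1/2$ for which $R_L(y_L^b)$ and $R_L(y_L'^{\,b})$ both lie in $\mathcal C$ for infinitely many $L$. Fix such a $b$ that also satisfies Lemma 1 with $k=k_*$. We show that
$$\zeta:=\pi(w_bu)\in V_*.\tag{7}$$

Abbreviate $s_L=s_L(y_L^b)$ and $g=g_\tau(b)$, where $\tau=\tau_L(y_L^b)\to\infty$. Since $k_L\to k_*$, Lemma 1 gives
$$\mathrm{Ad}(gk_L)=e^{\theta(g,k_*)}\bigl(\mathrm{Ad}(g*k_*)\,\pi\,\mathrm{Ad}(w_b)+o(1)\bigr).$$
Restricting to $\mathfrak z$ and using (3) shows that $\theta(g,k_*)=L+O(1)$. Since $\pi(w_b(u-\zeta))=0$, it follows that $gk_L(u_L-\zeta)=o(e^L)$. By (3) again,
$$gv_L=e^{-L}gk_Lu_L=e^{s_L}(g*k_L)\zeta+o(1).$$

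Along a subsequence we thus have
$$s_L\to s',\qquad R_L(y_L^b)\to p'\in\mathcal C,\qquad R_L(y_L'^{\,b})\to(e^{s'}\zeta)\cdot p'\in\mathcal C.$$
Because $F$ does not depend on the future, (4) and (6) show that $F$ equals $D_{s'}F_*$ at both limit points. By (a), translation by $e^{s'}\zeta$ fixes $D_{s'}F_*$. This proves (7).

So $\pi(w_bu)\in V_*$ with positive probability. By the second part of Lemma 1, $\pi(wu)\in V_*$ for every $w\in N$. This contradicts Lemma 2 and proves Proposition 3. ∎

## 4. Proof of Theorem A

Assume no cusp is unfolded. Then $dI$ descends to a compactly supported form on $M$. Hence
$$\varphi(x)=\int\sigma(g,x)\,d\mu(g)$$
is continuous and compactly supported on $X$.

**Lemma 6.** *Every non-atomic stationary probability measure $\nu$ satisfies $\nu(\varphi)=0$.*

*Proof.* Working coordinate by coordinate, we may treat $I$ as real-valued.

*A harmonic index.* The square-integrable forms $dw$, with $w\in H^1_{\rm loc}(M)$, form a closed subspace of $L^2$, by the local Poincaré inequality. Let $dw$ be the unique element of this subspace that minimises $\|dI+dw\|_2$. Then $f=I+w$ is harmonic on $\mathbb H$, so $w$ is smooth.

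Truncating $w$ at the levels $\pm(1+\max_{\operatorname{supp}dI}|w|)$ does not increase $\|dI+dw\|_2$. By uniqueness, $w$ is bounded. So $f$ has bounded oscillation on unit balls, and is Lipschitz by the interior gradient estimate. In the complex case, (H) shows that $\partial f$ is an $L^2$ harmonic form on $M$, hence closed. Thus $f$ is pluriharmonic in that case.

Let $\sigma_f$ be the cocycle defined by $f$ in place of $I$. It differs from $\sigma$ by $w(gx)-w(x)$, which has integral zero for $\mu\otimes\nu$. Since $\nu=\int\nu_\omega\,d\mathbb P$, Proposition 3 reduces the lemma to the following assertion.

*If a probability measure $\nu'$ on $X$ is invariant under a conjugate $Z'$ of $Z$, then*
$$\Phi(Kg):=\int\sigma_f(g,x)\,d\nu'(x)=0\qquad\text{for all }g\in G.$$

*A Liouville argument.* The function $\Phi$ is an average of the functions $p\mapsto f(ph)-f(Kh)$. It is therefore Lipschitz and harmonic, pluriharmonic in the complex case, and zero at $K$.

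For $z\in Z'$, the cocycle identity gives $\Phi(pz)=\Phi(p)+\Phi(Kz)$. The displacement of the unipotent element $z$ has infimum zero on $\mathbb H$, so $\Phi(Kz)=0$. Thus $\Phi$ is $Z'$-invariant.

In the real case, use the upper half-space model with $Z'$ acting by horizontal translations. A harmonic function of the height $y$ alone has the form $c_0+c_1y^{m-1}$. A Lipschitz function grows at most like $\log y$, so $c_1=0$.

In the complex case, use the model
$$\{(z_1,z')\in\mathbb C\times\mathbb C^{m-1}:\ y=\operatorname{Im}z_1-|z'|^2>0\},$$
with $Z'$ translating $\operatorname{Re}z_1$. Harmonicity in $z_1$ gives $\Phi=c_0(z')+c_1(z')y$, and again $c_1=0$. The distance between any two vertical geodesics tends to zero as $y\to\infty$, so $c_0$ is constant.

In both cases $\Phi$ is constant, hence zero. ∎

Now fix $x\in X$. Put $x_j=g_jx$ and $\nu_n=\frac1n\sum_{j<n}\delta_{x_j}$, and let $P$ be the Markov operator of the walk. We use repeatedly that averages of bounded martingale differences tend to zero almost surely.

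**Lemma 7.** *Almost surely, every vague limit $\nu$ of $(\nu_n)$ is stationary. If $\Gamma x$ is infinite, then almost surely every such limit is also non-atomic.*

*Proof.* The first assertion is Breiman's argument. Average $f(x_{j+1})-Pf(x_j)$ for $f$ in a countable dense subset of $C_c(X)$.

If a finite stationary measure has atoms, then its atoms of maximal mass form a finite set that $\Gamma$ permutes. So let $E$ be a nonempty finite $\Gamma$-invariant set, and assume $\Gamma x$ is infinite. Then the walk never meets $E$. On $X\setminus E$ put
$$\psi=\log^+\frac1{\mathrm{dist}(\cdot,E)},\qquad\phi=P^{n_0}\psi-\psi.$$
One step of the walk changes $\psi$ by at most $\log C$, so $\phi$ is bounded. By (1), $\phi\le-1$ on $U\setminus E$ for some neighbourhood $U$ of $E$. Set $\phi=-1$ on $E$. Then $\phi$ is upper semicontinuous and compactly supported.

Along each residue class of $j$ modulo $n_0$, the variables $P^{n_0}\psi(x_j)-\psi(x_{j+n_0})$ are bounded martingale differences. Hence, almost surely,
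$$\nu_n(\phi)=\frac1n\sum_{j<n}\bigl(\psi(x_{j+n_0})-\psi(x_j)\bigr)+o(1).$$
The sum telescopes and $\psi\ge0$, so $\liminf\nu_n(\phi)\ge0$. Therefore $\nu(\phi)\ge0$ for every limit $\nu$.

The restriction of $\nu$ to $X\setminus E$ is stationary. Truncating $\psi$ and using dominated convergence gives $\int_{X\setminus E}\phi\,d\nu=0$. Thus $-\nu(E)=\nu(\phi)\ge0$, that is, $\nu(E)=0$.

It remains to check that there are only countably many sets $E$. If $E'\subset U$ is finite and invariant, then $\phi$ sums to zero on $E'\setminus E$, which forces $E'\subset E$. So $U$ determines $E$. We may choose $U$ among the finite unions of members of a countable base. ∎

**End of the proof.** The variables $\sigma(b_j,x_j)-\varphi(x_j)$ are bounded martingale differences. So, almost surely,
$$\sigma(g_n,x)/n=\nu_n(\varphi)+o(1).$$
Since $\varphi$ has compact support, every limit point of this bounded sequence is $\nu(\varphi)$ for some vague limit $\nu$, possibly of mass less than $1$.

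If $\Gamma x$ is infinite, Lemmas 6 and 7 give $\nu(\varphi)=0$. If $\Gamma x$ is finite, then $\Gamma$ acts on it through a transitive permutation group. Its only stationary probability measure is then $\nu_0$, so $\nu=\nu_0$. This proves Theorem A. ∎

## 5. Proof of Theorem B

This section is independent of §§3–4. Integrals over $X$ and $M$ use the invariant probability measures.

We first reprove the winding law of [GLJ, ELJ]. On a surface of curvature $-1$, the curves $t\mapsto Ka_th$ are unit-speed geodesics.

**Proposition 8.** *Let $M$ be a surface, and let $x$ be Haar-distributed. As $R\to\infty$, the variable $\sigma(a_R,x)/R$ converges in law to $\operatorname{area}(M)^{-1}\sum_j\mathsf C_jv_j$, where the $\mathsf C_j$ are independent standard Cauchy variables.*

*Proof.* Fix $\xi\in\mathbb R^d$. Put $\alpha_j=\langle\xi,v_j\rangle$ and $\kappa=\sum_j|\alpha_j|/\operatorname{area}(M)$. We must show that the characteristic function at $\xi$ tends to $e^{-\kappa}$.

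*An approximate eigenfunction.* Choose a smooth function $w$ on $M$ that equals $-|\alpha_j|\operatorname{Im}z$ far out in the $j$-th cusp, and put
$$\Psi=i\langle\xi,I\rangle+w.$$
Far out in each cusp, $\Psi$ is an affine function of $z$ or of $\bar z$. So $\Delta\Psi$ and the complex bilinear square $\nabla\Psi\cdot\nabla\Psi$ are compactly supported functions on $M$. The flux of $\nabla\Psi$ into the $j$-th cusp is $-|\alpha_j|$, so $\Delta\Psi$ has mean $-\kappa$.

By (H), $L^2$ harmonic functions on $M$ are constant. Hence $\Delta C_c^\infty(M)$ is dense among the $L^2$ functions of mean zero. Given $\delta\in(0,1)$, add a complex-valued function in $C_c^\infty(M)$ to $w$ so that $\|\Delta\Psi+\kappa\|_1\le\delta$.

Put $f=e^{\Psi/R}$. The real part of $w$ is bounded above, so for large $R$ we have $|f|\le2$ and
$$R\,\Delta f=(-\kappa+\mathcal E)f,\qquad \mathcal E=\Delta\Psi+\kappa+R^{-1}\nabla\Psi\cdot\nabla\Psi,\qquad\|\mathcal E\|_1\le2\delta.\tag{8}$$

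*The differential equation.* Define
$$\psi(t)=\int_Xe^{-i\langle\xi,I(Kh)\rangle/R}\,f(Ka_th)\,d(h\Lambda).$$
The integrand depends only on $h\Lambda$. By dominated convergence, $e^{w/R}\to1$ in $L^1(M)$. Hence, as $R\to\infty$,
$$\psi(0)=1+o(1),\qquad\psi(R)=\int_Xe^{i\langle\xi,\sigma(a_R,x)\rangle/R}\,dx+o(1).\tag{9}$$

By $K$-invariance of Haar measure, we may replace $f(Ka_th)$ in the definition of $\psi$ by the mean $\mathcal A_tf(Kh)$ of $f$ over the circle of radius $t$ about $Kh$. Green's formula on a disc gives
$$\partial_t\mathcal A_tf=\int_0^t\mathcal A_s(\Delta f)\,\frac{\sinh s}{\sinh t}\,ds.$$
Since $\Delta f$ is bounded, we can integrate this over $X$. By (8),
$$R\psi'(t)=\int_0^t\bigl(-\kappa\psi(s)+O(\delta)\bigr)\frac{\sinh s}{\sinh t}\,ds.$$

The kernel is at most $e^{s-t}$ and has total mass $\tanh(t/2)=1-O(e^{-t})$. As $|\psi|\le2$, this first gives $\psi'=O(1/R)$. Substituting $\psi(s)=\psi(t)+O((t-s)/R)$ then gives
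$$R\psi'(t)+\kappa\psi(t)=O(\delta+R^{-1}+e^{-t}),$$
with constants depending only on $\kappa$. Multiply by $e^{\kappa t/R}/R$ and integrate over $[0,R]$:
$$e^\kappa\psi(R)-\psi(0)=O(\delta+R^{-1}).$$
Now use (9), let $R\to\infty$, and then let $\delta\to0$. ∎

**Convergence modulo $E_C$.** Let $\bar I$ and $\bar\sigma$ be $I$ and $\sigma$ taken modulo $E_C$. We check that $|d\bar I|$ is integrable on $M$. On a surface it has compact support.

Otherwise, normalise the maximal curvature to $-1$ and let $t$ be the depth in a cusp. Recall that $I$ does not depend on $t$ for large $t$.

- In the real case, $|dI|=O(e^t)$ and the cross-section has volume $O(e^{-(m-1)t})$, with $m\ge3$.
- In the complex case, $|dI|=O(e^{2t})$ and the cross-section has volume $O(e^{-2mt})$, with $m\ge2$.

In both cases the product is integrable in $t$.

Integrating along geodesic segments gives
$$\int_X|\bar\sigma(g,x)|\,dx\le\mathrm{dist}_{\mathbb H}(Kg,K)\,\|d\bar I\|_1.$$
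The map $g\mapsto\int_X\bar\sigma(g,x)\,dx$ is a homomorphism, so it vanishes because $G$ is perfect. By (M) and Birkhoff's theorem, $\bar\sigma(g_n,x)/n\to0$ almost everywhere. This proves Theorem B when $M$ is not a surface.

**Every point of $E_C$ is an accumulation point.** Let $M$ be a surface. Write $g_n\in Ka_{t_n}K$ with $t_n\ge0$. By (F), $t_n/n\to\lambda$ almost surely. For fixed $b$ and Haar-distributed $x$, the variables $\sigma(g_n,x)$ and $\sigma(a_{t_n},x)$ have the same law. By Proposition 8, $\sigma(g_n,x)/n$ therefore converges in law to
$$\frac{\lambda}{\operatorname{area}(M)}\sum_j\mathsf C_jv_j,$$
whose support is $E_C$.

Let $O$ be a closed ball of positive radius centred in $E_C$. The probability that $\sigma(g_n,x)/n\in O$ is bounded away from zero for large $n$. So with positive probability the sequence has an accumulation point in $O$. This event is invariant under the map in (M), so it has probability one.

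Apply this to the balls of rational radius centred on a countable dense subset of $E_C$. The set of accumulation points is closed, so it almost surely contains $E_C$. This proves Theorem B. ∎

## References

- **[B]** T. Bénard, *Drift of random walks on abelian covers of finite volume homogeneous spaces*, arXiv:2010.12830.
- **[BH1]** T. Bénard and W. He, *Multislicing and effective equidistribution for random walks on some homogeneous spaces*, arXiv:2409.03300.
- **[BH2]** T. Bénard and W. He, *Effective equidistribution of random walks on simple homogeneous spaces*, arXiv:2511.13512.
- **[BS]** T. Bénard and N. de Saxcé, *Random walks with bounded first moment on finite-volume spaces*, arXiv:2111.14187.
- **[BQ]** Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups*, Springer, 2016.
- **[BQ1]** Y. Benoist and J.-F. Quint, *Mesures stationnaires et fermés invariants des espaces homogènes*, Ann. of Math. 174 (2011).
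- **[BQ3]** Y. Benoist and J.-F. Quint, *Stationary measures and invariant subsets of homogeneous spaces (III)*, Ann. of Math. 178 (2013).
- **[EiL]** M. Einsiedler and E. Lindenstrauss, *Diagonal actions on locally homogeneous spaces*, Clay Math. Proc. 10 (2010), 155–241.
- **[ELJ]** N. Enriquez and Y. Le Jan, *Statistic of the winding of geodesics on a Riemann surface with finite area and constant negative curvature*, Rev. Mat. Iberoam. 13 (1997), 377–401.
- **[EM]** A. Eskin and M. Mirzakhani, *Invariant and stationary measures for the $SL(2,\mathbb R)$ action on moduli space*, Publ. Math. IHÉS 127 (2018).
- **[EsL]** A. Eskin and E. Lindenstrauss, *Random walks on locally homogeneous spaces*, and its shorter companion *Zariski dense random walks on homogeneous spaces*, preprints.
- **[GLJ]** Y. Guivarc'h and Y. Le Jan, *Asymptotic winding of the geodesic flow on modular surfaces and continuous fractions*, Ann. Sci. École Norm. Sup. 26 (1993), 23–50.
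- **[Gr]** M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).
- **[KS]** A. Katok and R. Spatzier, *Invariant measures for higher-rank hyperbolic abelian actions*, Ergodic Theory Dynam. Systems 16 (1996).
- **[L]** E. Lindenstrauss, *Invariant measures and arithmetic quantum unique ergodicity*, Ann. of Math. 163 (2006).
- **[Z]** R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
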